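\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{CorD}{Corollary D}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\tS}{\widetilde{\mathfrak S}}
\newcommand{\tA}{\widetilde{\mathfrak A}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\NB}{\mathbf N}
\newcommand{\HC}{\mathcal H}
\newcommand{\TC}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
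\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BW}{BW}

\title[Height zero characters of double covers]{Local fields and Schur indices of height zero characters of the double covers of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a symmetric or alternating group, or one of their double covers, and let $p$ be any prime. We construct a bijection between the height zero characters of a $p$-block of $G$ and those of its Brauer correspondent. It commutes with the absolute Galois group of $\QQ_p$, preserves $p$-local Schur indices, and satisfies the Isaacs--Navarro congruences. This proves the Alperin--McKay--Navarro conjecture, and Turull's strengthening of it, for these groups. We deduce the inductive McKay--Navarro condition for the simple groups $\fA_n$ with $n\neq 6,7$.
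\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $D$ a $p$-subgroup of $G$. We write $\Irr_0(G|D)$ for the set of irreducible characters of height zero in the $p$-blocks of $G$ with defect group $D$. The {\it Alperin--McKay conjecture} predicts a bijection between $\Irr_0(G|D)$ and $\Irr_0(\NB_G(D)|D)$ that respects Brauer's correspondence of blocks. It extends the McKay conjecture, which is now a theorem \cite{CS}. Such a bijection is expected to carry arithmetic information as well. Isaacs and Navarro \cite{IN} proposed congruences between the degrees. Navarro \cite{Na} proposed compatibility with the group $\HC$ of Galois automorphisms that act on $p'$-roots of unity as a power of $\zeta\mapsto\zeta^p$; this group acts on characters in the same way as the absolute Galois group of $\QQ_p$. Turull \cite{Tu2} conjectured that a single bijection has both properties and also preserves Schur indices over $\QQ_p$, and he proved this for $p$-solvable groups \cite{Tu3}.

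In this paper we consider the two double covers $\tS_n$ of the symmetric group $\fS_n$, and the double cover $\tA_n$ of the alternating group $\fA_n$. The Alperin--McKay conjecture is due to Olsson \cite{Ol1} for $\fS_n$, and to Michler and Olsson \cite{MO} for the double covers at odd primes. The corresponding congruences were obtained by Fong \cite{Fo} and Gramain \cite{Gr}. The work closest to ours is that of Brunat and Nath. They proved Navarro's conjecture for $\fA_n$ \cite{BN1}, and have since studied the action of $\HC$ on spin characters \cite{BN2} and $p$-rationality in the double covers \cite{BN3}. As far as we know, neither the block form of Navarro's conjecture nor Turull's conjecture has been established for spin blocks.

\medskip
Our first main result proves both.

\begin{thmA}
Let $n\geq 5$ and let $G$ be one of $\fS_n$, $\fA_n$, $\tS_n$, $\tA_n$. Let $p$ be any prime and $D$ a $p$-subgroup of $G$. Then there is a bijection $\chi\mapsto\chi^*$ from $\Irr_0(G|D)$ to $\Irr_0(\NB_G(D)|D)$ such that:
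\begin{enumerate}[\rm(i)]
\item the blocks of $\chi$ and $\chi^*$ are Brauer correspondents;
\item $(\chi^\sigma)^*=(\chi^*)^\sigma$ for all $\sigma\in\HC$, so that $\QQ_p(\chi)=\QQ_p(\chi^*)$;
\item $\chi$ and $\chi^*$ have the same Schur index over $\QQ_p$;
\item $\chi(1)_{p'}\equiv\pm|G:\NB_G(D)|_{p'}\,\chi^*(1)_{p'}\pmod p$.
\end{enumerate}
\end{thmA}

We follow the plan by which Giannelli, Tent and Tiep \cite{GTT} obtained Galois-equivariant McKay bijections at the prime $3$. One first settles the case $n=p^k$. One then lifts the result to wreath products, using extensions on which the Galois group acts only through the base group. Finally one assembles the pieces along the layers of the $p$-core tower. It is pointed out in \cite{GTT} that fields of values over $\QQ$ obstruct such a bijection when $p\geq5$. We show that over $\QQ_p$ the plan succeeds for every odd prime, even for spin characters, although the resulting bijections depend on choices. For spin characters the field of values has to be replaced by a finer invariant, which is additive under the relevant products. We grade the group algebra by the sign character, and use the classes of its graded simple factors in the Brauer--Wall group $\BW(\QQ_p)$.

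\begin{thmB}
Let $p$ be odd, let $B$ be a spin block of $G=\tS_n$ with defect group $D\neq1$, and let $b$ be its Brauer correspondent. The graded simple factors of $\QQ_pG$ and of $\QQ_p\NB_G(D)$ that afford the height zero characters of $B$ and of $b$ are central, and there is a bijection between them that preserves classes in $\BW(\QQ_p)$.
\end{thmB}

\medskip
Navarro, Sp\"ath and Vallejo \cite{NSV} reduced the existence of $\HC$-equivariant McKay bijections to a condition on simple groups, the {\it inductive McKay--Navarro condition}. It was established for $p=2$ by Ruhstorfer and Schaeffer Fry \cite{RSF}. For groups of Lie type at odd primes we refer to \cite{Ru} and the references there. Our second main result deals with the alternating groups.

\begin{thmC}
Let $n\geq5$ with $n\neq6,7$, and let $p\leq n$ be an odd prime. Then $\fA_n$ satisfies the inductive McKay--Navarro condition for $p$.
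\end{thmC}

We do not treat the exceptional covers of $\fA_6$ and $\fA_7$. Counting fixed points in Theorem A gives the following statement. For cyclic $\mathcal K$ it is the Alperin--McKay--Navarro conjecture \cite[Conjecture B]{Na}.

\begin{CorD}
Let $n\geq 5$, let $B$ be a $p$-block of $\tS_n$ or $\tA_n$, and let $b$ be its Brauer correspondent. Then every subgroup $\mathcal K$ of $\HC$ fixes equally many height zero characters in $B$ and in $b$.
\end{CorD}

\section{Preliminaries}

We put $F=\QQ_p$ and regard characters as taking values in an algebraic closure $\bar F$. Sections \ref{s:graded} and \ref{s:sergeev} are valid over any field of characteristic zero.

\subsection{Graded algebras and characters}\label{s:graded}

A {\it graded algebra} is a finite-dimensional $\ZZ/2$-graded $F$-algebra $A=A_0\oplus A_1$, and $\hot$ is the graded tensor product. The graded simple direct factors of a semisimple graded algebra are called its {\it components}. A graded simple algebra $A$ is {\it central} if $Z(A)\cap A_0=F$. We use the following facts about such algebras; see \cite{Wall} and \cite[Chapters IV and V]{Lam}.

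\begin{enumerate}[(W1)]
\item There are two types. In the {\it even} type, $A$ is central simple as an ungraded algebra, and there is a unit $J\in A_0$ that commutes with $A_0$ and anticommutes with $A_1$. If $A_1\neq0$ then $Z(A_0)=F\oplus FJ$. In the {\it odd} type, $A_0$ is central simple and $A=A_0\otimes(F\oplus FJ)$ for a central unit $J\in A_1$. In both types $J$ is unique up to a scalar and $J^2\in F^\times$. We write $d(A)$ for the square class of $J^2$. We write $\beta(A)$ for the Brauer class of $A$ in the even type, and of $A_0$ in the odd type.
\item Modulo the algebras $\End(U)$, where $U$ is a graded vector space, the central simple graded algebras form an abelian group $\BW(F)$ under $\hot$, which we write additively. The class $[A]$ determines, and is determined by, the type, $d(A)$ and $\beta(A)$. Tensoring with a central simple graded algebra preserves graded simplicity and the even part of the centre.
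\item We have $A\cong\End(U)\hot\Delta$, where $\Delta$ is a graded division algebra determined by $[A]$. If $e\in A_0$ is a nonzero idempotent then $[eAe]=[A]$, and $eAe\cong\Delta$ for a suitable $e$.
\item For a quadratic form $q=\form{\alpha_1,\dots,\alpha_l}$, the Clifford algebra $C(q)$ has anticommuting odd generators with squares $\alpha_1,\dots,\alpha_l$. The map $q\mapsto[q]:=[C(q)]$ is a homomorphism from the Witt group $W(F)$ to $\BW(F)$.
\end{enumerate}
For $\alpha\in F^\times$, the symbol $\alpha q$ always denotes the form $q$ scaled by $\alpha$.

Let $G$ be a finite group with a surjection $\sgn\colon G\to\{\pm1\}$ whose kernel is $G_0$. This grades $FG$. For a component $A$ of $FG$, let $\Irr(A)\subseteq\Irr(G)$ and $\Irr(A_0)\subseteq\Irr(G_0)$ be the sets of characters that do not vanish on $A$ and on $A_0$, respectively. A character $\chi$ is {\it self-associate} if $\chi\sgn=\chi$.

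\begin{lemma}\label{l:dictionary}
Let $G$ and $N$ be two such groups. Let $A$ and $A^*$ be central components of $FG$ and $FN$ with $[A]=[A^*]$. Then there are bijections $\Irr(A)\to\Irr(A^*)$ and $\Irr(A_0)\to\Irr(A_0^*)$, both written $\chi\mapsto\chi^*$, which commute with $\HC$, preserve Schur indices over $F$, and satisfy
$$\chi(1)^2/\chi^*(1)^2=\dim A/\dim A^*.$$
The first commutes with multiplication by $\sgn$, and the second with the action of $G/G_0\cong N/N_0$.
\end{lemma}

\begin{proof}
The two components have the same type and the same invariant $\beta$. We scale their elements $J$ so that they have the same square $d$.

In the even type, $\Irr(A)$ consists of one $F$-valued self-associate character $\chi$. We have $\chi(1)^2=\dim A$, and the Schur index of $\chi$ is the index of $\beta$. The set $\Irr(A_0)$ consists of two characters of degree $\chi(1)/2$, distinguished by the scalar $\pm\sqrt d$ by which $J$ acts. Odd elements of $G$ interchange them. Since $J\in FG$, the Galois group permutes them as it permutes $\pm\sqrt d$. As $A_0$ is the centraliser of $J$ in $A$, their Schur index is the index of $\beta$ over $F(\sqrt d)$.

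In the odd type, $\Irr(A_0)$ consists of one $F$-valued character $\theta$. We have $2\theta(1)^2=\dim A$, and the Schur index of $\theta$ is the index of $\beta$. The set $\Irr(A)$ consists of the two extensions of $\theta$, again distinguished by the scalar $\pm\sqrt d$. They are interchanged by $\sgn$, and their Schur index is the index of $\beta$ over $F(\sqrt d)$.

It therefore suffices to match the single characters with each other, and to match the pairs according to the scalar by which $J$ acts.
\end{proof}

Suppose that $\chi\in\Irr(G)$ is afforded by an $FG$-module $M$, and let $A$ be its component. Then $A$ is central and $\beta(A)$ is trivial. If $\chi$ is not self-associate, then $A$ has odd type and $d(A)=1$. Otherwise $A=\End(M)$ has even type, and $J$ is an {\it associator} of $M$, that is, a linear automorphism with $Jg=\sgn(g)gJ$ for all $g\in G$. In this case we write $d(\chi)$ for $d(A)$.

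\begin{lemma}\label{l:associator}
Let $I\leq G$, and let $\tau\in\NB_G(I)$ satisfy $\tau^2=1$. Let $W$ be an $FI$-module with a linear map $\phi\colon W\to W$ such that $\phi^2=d\in F^\times$ and $\phi(hw)=\sgn(h)(\tau h\tau)\phi(w)$ for all $h\in I$, $w\in W$. Then $W{\uparrow^G}$ has an associator with square $\sgn(\tau)d$.
\end{lemma}

\begin{proof}
Put $J(g\otimes w)=\sgn(g)\,g\tau\otimes\phi(w)$. The hypothesis on $\phi$ says that $J$ is well defined. It is an associator, and $J^2(g\otimes w)=\sgn(\tau)\,g\otimes\phi^2(w)$.
\end{proof}

\subsection{Background on combinatorics and blocks}\label{s:comb}

Fix $\eps=\pm1$. The group $\tS_n$ is generated by a central involution $z$ and elements $t_1,\dots,t_{n-1}$, subject to
$$t_i^2=(t_it_{i+1})^3=z^{(1-\eps)/2},\qquad t_it_j=zt_jt_i\quad(|i-j|>1).$$
The preimage of $H\leq\fS_n$ is denoted by $\widetilde H$. Its {\it spin} characters are the irreducible characters that are nontrivial on $z$. A subgroup of odd order of $\fS_n$ is identified with its unique lift of odd order.

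The material below can be found in \cite{JK} and \cite{Ol2}. The irreducible characters $\chi^\lambda$ of $\fS_n$ have degree $n!/h(\lambda)$, where $h(\lambda)$ is the product of the hook lengths of $\lambda$. Up to multiplication by $\sgn$, the spin characters of $\tS_n$ are labelled by the strict partitions $\lambda$ of $n$. They are self-associate exactly when $n-\ell(\lambda)$ is even, where $\ell(\lambda)$ is the number of parts. For strict $\lambda$, we write $\bar h(\lambda)$ for the product of the bar lengths and put
$$\bar q_\lambda=\form{\lambda_1,\dots,\lambda_{\ell(\lambda)}}.$$
For self-conjugate $\lambda\vdash n$ with diagonal hook lengths $h_1,\dots,h_l$, we put
\begin{equation}\label{e:frob}
q_\lambda=\form{h_1,\dots,h_l},\qquad d(\lambda)=(-1)^{(n-l)/2}h_1\cdots h_l.
\end{equation}
For $n\geq2$ the constituents of $\chi^\lambda{\downarrow_{\fA_n}}$ have field of values $\QQ(\sqrt{d(\lambda)})$ by \cite[2.5.13]{JK}. Hence the rational module affording $\chi^\lambda$ has an associator with square $d(\lambda)$. This is trivially true for $n\leq1$ as well.

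We encode a partition by the set of odd integers $X(\lambda)=\{2(\lambda_j-j)+1\mid j\geq1\}$. Its members are {\it beads}, and the other odd integers are {\it gaps}. Removing an $e$-hook moves a bead $x$ to a gap $x-2e$. The partition is self-conjugate if and only if $x\mapsto-x$ interchanges beads and gaps, and then the positive beads are the diagonal hook lengths.

For the rest of this subsection let $p$ be odd, and put $r_k=(p^k-1)/2$. The beads congruent to $i$ modulo $p$ form the $i$-th runner, which defines the member $\lambda^i$ of the $p$-quotient, for $|i|\leq r_1$. The layer $T_0(\lambda)$ of the {\it $p$-core tower} is the $p$-core of $\lambda$, and $T_k(\lambda)$ is made up of the layers $T_{k-1}(\lambda^i)$. We number its entries as
$$T_k(\lambda)=(\nu_{k,i})_{-r_k\leq i\leq r_k},$$
in such a way that $T_k(\lambda')=(\nu_{k,-i}')_i$. In particular, $\nu_{k,0}$ is the middle entry of $T_{k-1}(\lambda^0)$.

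A $p$-bar is removed from a strict partition either by subtracting $p$ from a part (keeping the positive parts distinct) or by deleting two parts with sum $p$. Repeating this leads to the {\it bar core}. The {\it bar quotient} consists of a strict partition $\lambda^0$ and of $r_1$ ordinary partitions. The parts of $\lambda^0$ are the integers among the numbers $\lambda_j/p$. The same recursion now gives a tower with layers
$$T_k(\lambda)=(\nu_{k,i})_{0\leq i\leq r_k},$$
where $\nu_{k,0}$ is a bar core and the other entries are $p$-cores.

In both settings the labels $\lambda$ correspond bijectively to their towers, and $|\lambda|=\sum_kp^k|T_k(\lambda)|$. The hook lengths (or bar lengths) of $\lambda$ that are divisible by $p$ are $p$ times those of the members of its quotient. For a tuple $\unu$ of the shape of a layer, $h(\unu)$ is the product of the numbers $h(\nu_i)$, with $\bar h(\nu_0)$ in place of $h(\nu_0)$ in the spin setting.

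Let $P_k\in\Syl_p(\fS_{p^k})$ and $N_k=\NB_{\fS_{p^k}}(P_k)$. The next statement collects results of \cite{JK,Ol1} for $\fS_n$, and of \cite{Hu,Ca,MO} for spin characters.

\begin{thm}\label{t:blocks}
Let $p$ be odd. The blocks of $\fS_n$ (respectively, the spin blocks of $\tS_n$) of positive defect correspond to the $p$-cores (respectively, the bar cores) $\kappa$ with $n=|\kappa|+pw$ and $w\geq1$. The block $B$ of $\kappa$ consists of the characters whose label has core $\kappa$, and it has defect group $D\in\Syl_p(\fS_{pw})$. Put $a_0=|\kappa|$, and let $pw=\sum_{k\geq1}a_kp^k$ be the $p$-adic expansion. Then the following hold.
\begin{enumerate}[\rm(i)]
\item A character of $B$ labelled by $\lambda$ has height zero if and only if $|T_k(\lambda)|=a_k$ for all $k$.
\item $N:=\NB_{\fS_n}(D)=\fS_{a_0}\times\prod_{k\geq1}N_k\wr\fS_{a_k}$.
\item The Brauer correspondent of $B$ consists of the characters of $N$ (respectively, $\widetilde N$) that lie over a character of $\fS_{a_0}$ (respectively, a spin character of $\tS_{a_0}$) labelled by $\kappa$. Those of height zero are the ones with $D'$ in their kernel.
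\end{enumerate}
\end{thm}

For $k\geq1$ we have $a_k<p$. So in (i) the entries of $T_k(\lambda)$ are arbitrary partitions of total size $a_k$, except that $\nu_{k,0}$ must be strict in the spin setting.

\subsection{Some remarks on the Sergeev algebra}\label{s:sergeev}

In a skew group algebra $R\rtimes H$, the elements of $H$ are always taken to be even. We write $R\wr\fS_m=R^{\hot m}\rtimes\fS_m$. Suppose that $H$ acts on $R$, and acts on $\End(U)$ through a grading-preserving representation $\rho$ on $U$. Then $g\mapsto\rho(g)\otimes g$ gives an isomorphism
\begin{equation}\label{e:untwist}
(\End(U)\hot R)\rtimes H\cong\End(U)\hot(R\rtimes H).
\end{equation}

Put $\gamma=-\eps/2$. Let $C_n$ be the Clifford algebra with generators $c_1,\dots,c_n$ of square $\gamma$, which are permuted by $\fS_n$. For $H\leq\fS_n$ define
$$Y(H)=C_n\rtimes H,\qquad\TC(H)=F\widetilde H/(z+1),$$
where $\TC(H)$ is graded by the sign. For the natural permutation actions we have $Y(H\times K)=Y(H)\hot Y(K)$ and $Y(H\wr\fS_m)=Y(H)\wr\fS_m$.

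We need a rational form of the Sergeev--Yamaguchi isomorphism (see \cite{WW}). The odd element $t_{ij}=(i\,j)(c_i-c_j)$ of $Y(\fS_n)$ has square $-2\gamma=\eps$ and anticommutes with every $c_l$. Hence $t_{ij}t_{lm}t_{ij}^{-1}=-(i\,j)t_{lm}(i\,j)$. It follows that the elements $t_{i,i+1}$ satisfy the relations of $\tS_n$ with $z=-1$. A lift of $g\in\fS_n$ is thereby sent to $g$ times a unit of $C_n$, and so
\begin{equation}\label{e:sergeev}
\TC(H)\hot C_n\cong Y(H)\qquad\text{for all }H\leq\fS_n.
\end{equation}
The image of $\tS_n$ is generated by all the elements $\pm t_{ij}$. Therefore the image of the odd order lift of a permutation of odd order is compatible with renumbering the points and with increasing $n$. By (W2), the components of $\TC(H)$ correspond to those of $Y(H)$. This correspondence preserves centrality, adds $[C_n]$ to classes, and multiplies dimensions by $2^n$.

The following is essentially Turull's theorem on the Schur indices of spin characters \cite{Tu1}. Since we need an arbitrary parameter $\alpha$, we give a proof.

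\begin{thm}\label{t:turull}
Let $\alpha\in F^\times$. The algebra $C\form\alpha\wr\fS_m$ has one component $Y^\mu(\alpha)$ for each strict partition $\mu$ of $m$. This component is central, and
$$[Y^\mu(\alpha)]=[\alpha\bar q_\mu],\qquad\dim Y^\mu(\alpha)=2^{2m-\ell(\mu)}\big(m!/\bar h(\mu)\big)^2.$$
Under \eqref{e:sergeev}, $Y^\mu(\gamma)$ corresponds to the spin characters labelled by $\mu$.
\end{thm}

\begin{proof}
Let $Y=C\form\alpha\wr\fS_m$, with Clifford generators $c_1,\dots,c_m$. Let $e_\mu\in F\fS_m$ be the idempotent of the trivial character of the Young subgroup $\fS_\mu$. After rescaling the $c_i$, the algebra $\bar Y=\bar F\otimes Y$ is the Sergeev (or Hecke--Clifford) algebra. We quote its representation theory from \cite{Se,Jo}; see also \cite[Section 3]{WW}. The simple graded modules $D^\mu$ are labelled by strict partitions, compatibly with the spin characters. Put $\ell=\ell(\mu)$. Then $\dim D^\mu=2^{m-\lfloor\ell/2\rfloor}m!/\bar h(\mu)$, and $\End_{\bar Y}(D^\mu)$ has dimension $1$ for even $\ell$ and $2$ for odd $\ell$. The module $\bar Ye_\mu$ is the sum of $2^{\lfloor\ell/2\rfloor}$ copies of $D^\mu$ and of modules $D^\lambda$ with $\lambda$ strictly dominating $\mu$.

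Let $E_\mu$ be the identity of the component of $\bar Y$ belonging to $D^\mu$. Then $\mu$ is the most dominant strict partition $\nu$ with $E_\mu e_\nu\neq0$. The Galois group fixes every $e_\nu$, so it fixes every $E_\mu$. Thus $Y^\mu(\alpha)=YE_\mu$ is a central component of the stated dimension.

Let $e=E_\mu e_\mu$. Then $\dim eYe=\dim\End_{\bar Y}(\bar Ye)=2^\ell$. Let $v_j$ be the sum of the $c_i$ over the $j$-th orbit of $\fS_\mu$. The elements $v_j$ commute with $e$, anticommute with each other, and satisfy $v_j^2=\alpha\mu_j$. So the elements $v_je$ define a unital graded homomorphism $C(\alpha\bar q_\mu)\to eYe$. Its source is graded simple of dimension $2^\ell$, so it is an isomorphism. Now apply (W3).
\end{proof}

\section{The Sylow normalisers of $\fS_{p^k}$ and their wreath products}

In this section $p$ is odd, $k\geq1$ and $r=r_k$. We put $p^*=(-1)^{(p-1)/2}p$. By Hensel's lemma, the square class of a $p$-adic unit depends only on its residue modulo $p$. In particular, $p-1$ lies in the square class of $-1$, and $-p^*$ lies in that of $p$.

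\subsection{The case $n=p^k$}

We identify the $n=p^k$ points with $\FF_p^k$. We may choose $P_k$ so that $N_k=P_k\rtimes T$, where $T=(\FF_p^\times)^k$ acts coordinatewise. Then $N_k/P_k'\cong L^k$, where $L=\FF_p\rtimes\FF_p^\times\leq\fS_p$ (see \cite{Ol1,MO}). Since $p^{k-1}$ is odd, the sign character of $N_k$ is the product of the sign characters of the factors $L$. On $\FF_p^\times$ the sign is the Legendre symbol.

\begin{lemma}\label{l:base}
The irreducible characters of $N_k/P_k'$ are afforded by modules over $F$, and their degrees are congruent to $\pm1$ modulo $p$. They can be numbered as $\psi_i$, with $-r\leq i\leq r$, so that $\psi_i\sgn=\psi_{-i}$. Moreover, $d(\psi_0)=(p^*)^k$.
\end{lemma}

\begin{proof}
The group $L$ has $p-1$ linear characters, whose values are $(p-1)$-th roots of unity and so lie in $F$. Its only other irreducible character is the deleted permutation character $\pi$, of degree $p-1$. Hence $\psi_0=\pi^{\otimes k}$ is the only self-associate irreducible character of $L^k$. If $g\in L$ has order $p$, then the Gauss sum $\sum_x\big(\frac xp\big)g^x$ is an associator for $\pi$ with square $p^*$. Its $k$-th tensor power is an associator for $\psi_0$.
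\end{proof}

Let $S^{(k)}$ be the direct factor of $Y(N_k)$ that corresponds to the spin characters with $P_k'$ in their kernel. The next result is the main step in the proof of Theorem B.

\begin{thm}\label{t:pk}
We have $S^{(k)}=S_0\times S_1\times\dots\times S_r$, where the $S_i$ are central components satisfying
$$[S_0]=[\form{\gamma p^k}],\qquad\dim S_0\equiv2^{p^k}\pmod p,$$
$$[S_i]=0,\qquad\dim S_i\equiv2^{p^k+1}\pmod p\qquad(1\leq i\leq r).$$
\end{thm}

\begin{proof}
Put $\delta=(-1)^{k+1}\gamma$. We argue in three steps.

\smallskip
\noindent\textbf{Step 1.} {\it We have $[C_n]=[\form{-\delta}]$, and $\TC(T)$ has a component isomorphic to $C\form\delta$.}

Give the permutation module $F^p$ the form for which the basis $(e_x)_{x\in\FF_p}$ is orthonormal. For a character $\xi$ of $\FF_p^\times$ put $v_\xi=\sum_{x\neq0}\xi(x)e_x$. Then $(v_\xi,v_\eta)$ equals $p-1$ if $\xi\eta=1$, and is zero otherwise. So for $\xi^2\neq1$ the vectors $v_\xi$ and $v_{\xi^{-1}}$ span a hyperbolic plane whose isotropic lines are stable under $\FF_p^\times$. The fixed vectors $e_0$ and $v_1$ span the plane $\form{1,p-1}$, which is also hyperbolic over $F$. The orthogonal complement of all these planes is spanned by $v=v_{\sgn}$.

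Taking the $k$-th tensor power gives $F^n=(W\oplus W')\perp Fv^{\otimes k}$, where $W$ and $W'$ are totally isotropic and $T$-stable. Now scale the form by $\gamma$. The Clifford algebra of $W\oplus W'$ is $T$-equivariantly isomorphic to $\End(\Lambda W)$, and $v^{\otimes k}$ has square $\gamma(p-1)^k$. Therefore $C_n\cong\End(\Lambda W)\hot C\form{-\delta}$, where $T$ acts on the generator $c$ of the second factor through $\sgn$. By \eqref{e:untwist},
$$Y(T)\cong\End(\Lambda W)\hot\big(C\form{-\delta}\rtimes T\big).$$
Let $f_+,f_-\in FT$ be the idempotents of the trivial and sign characters. Then $cf_+=f_-c$, so $f_\pm$ and $cf_\pm$ span a four-dimensional component of $C\form{-\delta}\rtimes T$ of class zero. Since $\dim\End(\Lambda W)=2^{n-1}$, the algebra $Y(T)$ has a central component of class zero and dimension $2^{n+1}$. The corresponding component of $\TC(T)$ has dimension $2$ and class $-[C_n]=[\form\delta]$. By (W3) it is $C\form\delta$.

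\smallskip
\noindent\textbf{Step 2.} {\it Write $C\form\delta=F\oplus Fy$ with $y^2=\delta$. For a graded algebra $A$, let $A^\delta$ be the subalgebra $A_0\oplus A_1y$ of the ordinary tensor product $A\otimes C\form\delta$. Then $S^{(k)}\cong F[L^k]^\delta\hot C_n$.}

Compose $\widetilde N_k\to\widetilde N_k/P_k\cong\widetilde T$ with the projection onto the component found in Step~1. We obtain a homomorphism $\omega\colon\widetilde N_k\to C\form\delta^\times$ with $\omega(z)=-1$. It sends even elements into $F$ and odd elements into $Fy$. For a lift $\tilde g$ of $g\in N_k$, the rule $\tilde g\mapsto gP_k'\otimes\omega(\tilde g)$ defines a graded homomorphism
$$F[\widetilde N_k/P_k']/(z+1)\longrightarrow F[L^k]^\delta.$$
It carries a basis to a basis, so it is an isomorphism. Now use \eqref{e:sergeev}.

\smallskip
\noindent\textbf{Step 3.} {\it The classes and dimensions are as stated.}

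Let $A$ be a component of $F[L^k]$. It is central by Lemma \ref{l:base}. The algebra $A^\delta$ becomes isomorphic to $A$ over $F(\sqrt\delta)$, so it is also central and graded simple.

Suppose that $A$ affords $\psi_i$ and $\psi_{-i}$, where $i\geq1$. Then $A=A_0\otimes(F\oplus FJ)$, with $A_0$ a matrix algebra over $F$ and $J^2=1$. Hence $A^\delta=A_0\otimes(F\oplus FJy)$ has class $[\form\delta]$. So $S_i=A^\delta\hot C_n$ has class zero and dimension $2^{n+1}\psi_i(1)^2$.

Suppose that $A$ affords $\psi_0$, and let $d=(p^*)^k$. We claim that $[A^\delta]=[\form{\delta,-\delta d}]$. Note that $eA^\delta e=(eAe)^\delta$ for every idempotent $e\in A_0$. If $d$ is a square, then $[A]=0$. So $eAe\cong F$ for some $e$, and both sides of the claim vanish. If $d$ is not a square, then $C\form{1,-d}$ is a graded division algebra with the same three invariants as $A$. So $eAe\cong C\form{1,-d}$ for some $e$, and then $eA^\delta e\cong C\form{\delta,-\delta d}$. This proves the claim. Hence $S_0=A^\delta\hot C_n$ has class
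$$[\form{\delta,-\delta d,-\delta}]=[\form{-\delta d}]=[\form{\gamma(-p^*)^k}]=[\form{\gamma p^k}]$$
and dimension $2^n\psi_0(1)^2$. The congruences follow from Lemma \ref{l:base}.
\end{proof}

\begin{example}
Let $k=1$. By Step 3, the spin character of degree $p-1$ of $\widetilde N_1$ has the Brauer class of the quaternion algebra $(-2\eps,p^*)$. Its Schur index over $\QQ_p$ is therefore $2$ exactly when $-2\eps$ is not a square modulo $p$. By Theorem \ref{t:turull}, the same holds for the basic spin character of $\tS_p$. So condition (iii) of Theorem A is not vacuous.
\end{example}

\subsection{The case $n=mp^k$ with $m<p$}

We now pass to $N_k\wr\fS_m$, starting with spin characters. In both propositions we write $m_i=|\nu_i|$.

\begin{proposition}\label{p:spinwreath}
Let $m<p$. The components of $S^{(k)}\wr\fS_m$ are labelled by the tuples $\unu=(\nu_0,\dots,\nu_r)$ of partitions of total size $m$ with $\nu_0$ strict. The component $S^{(k)}(\unu)$ is central, and
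$$[S^{(k)}(\unu)]=[\gamma p^k\bar q_{\nu_0}],\qquad
\dim S^{(k)}(\unu)\equiv2^{2mp^k-\ell(\nu_0)}\big(m!/h(\unu)\big)^2\pmod p.$$
\end{proposition}

\begin{proof}
The group $\fS_m$ permutes the direct factors $S_{i_1}\hot\cdots\hot S_{i_m}$ of $(S^{(k)})^{\hot m}$. Consider the orbit in which $S_i$ occurs $m_i$ times. It contributes to $S^{(k)}\wr\fS_m$ a matrix algebra, of size $m!/\prod_im_i!$ and with even matrix units, over the graded tensor product of the algebras $S_i\wr\fS_{m_i}$.

By Theorem \ref{t:pk} and (W3), we have $S_i\cong\End(U_i)\hot R_i$, where $R_0=C\form{\gamma p^k}$ and $R_i=F$ for $i\geq1$. The action of $\fS_{m_i}$ on $\End(U_i)^{\hot m_i}=\End(U_i^{\otimes m_i})$ comes from its action on $U_i^{\otimes m_i}$ by signed place permutations. So \eqref{e:untwist} gives
$$S_i\wr\fS_{m_i}\cong\End(U_i^{\otimes m_i})\hot(R_i\wr\fS_{m_i}).$$
For $i\geq1$ the last factor is the split algebra $F\fS_{m_i}$, concentrated in even degree. Its components have class zero. For $i=0$ it is described by Theorem \ref{t:turull}. This gives the labels, the classes, and the formula
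$$\dim S^{(k)}(\unu)=2^{m_0-\ell(\nu_0)}\big(m!/h(\unu)\big)^2\prod_i(\dim S_i)^{m_i}.$$
The last product is congruent to $2^{mp^k+m-m_0}$ by Theorem \ref{t:pk}. Since $2^m\equiv2^{mp^k}\pmod p$, the congruence follows.
\end{proof}

Now let $\unu=(\nu_i)_{-r\leq i\leq r}$ be a tuple of partitions of total size $m$. Let $M_i$ be a module over $F$ affording $\psi_i$. Let $U_i$ be the $F[N_k\wr\fS_{m_i}]$-module obtained by tensoring $M_i^{\otimes m_i}$, on which $\fS_{m_i}$ acts by place permutations, with the Specht module of $\nu_i$. Put $I=\prod_iN_k\wr\fS_{m_i}$, and let $\theta_k(\unu)$ be the character of $N_k\wr\fS_m$ induced from the $I$-module $\bigotimes_iU_i$. These are the irreducible characters of $(N_k/P_k')\wr\fS_m$ by \cite[Section 4.3]{JK}, and all of them are realised over $F$.

\begin{proposition}\label{p:ordwreath}
Let $m<p$. Then $\theta_k(\unu)(1)\equiv\pm m!/h(\unu)\pmod p$, and $\theta_k(\unu)\sgn=\theta_k((\nu_{-i}')_i)$. If $\theta_k(\unu)$ is self-associate, then its module has an associator with square
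$$(-1)^{(mp^k-m_0)/2}\,p^{km_0}\,d(\nu_0).$$
\end{proposition}

\begin{proof}
Since $p^k$ is odd, $\sgn$ restricts to the sign character of the top group $\fS_m$. The first two statements now follow from Lemma \ref{l:base}.

In the self-associate case, we may realise $U_{-i}$ as $U_i\otimes\sgn$ on the same vector space, for $i\geq1$. The module $U_0$ has an associator $J_0$ with square $(p^*)^{km_0}d(\nu_0)$, namely a tensor product of associators of its factors. Let $\tau\in\fS_m$ be the permutation with $\tau^2=1$ that interchanges the factors of $I$ indexed by $i$ and $-i$, for all $i\geq1$, and centralises the factor indexed by $0$. As a permutation of $mp^k$ points it has sign $(-1)^{p^k(m-m_0)/2}$. Let $\phi$ act as $J_0$ on $U_0$ and interchange the tensor factors $U_i$ and $U_{-i}$. Then Lemma \ref{l:associator} applies. Since $(p^*)^k=(-1)^{(p^k-1)/2}p^k$, it gives the stated square.
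\end{proof}

\section{A correspondence for spin blocks}

In this section $p$ is odd.

\subsection{Global invariants and the core tower}

The quadratic form attached to a label can be read off from the entries $\nu_{k,0}$ of its tower. On taking discriminants, the next lemma gives formulas for the Galois action of the kind studied in \cite{BN1,BN2}.

\begin{lemma}\label{l:witt}
In $W(F)$ we have $\bar q_\lambda=\sum_{k\geq0}p^k\bar q_{\nu_{k,0}}$ for every strict partition $\lambda$, and $q_\lambda=\sum_{k\geq0}p^kq_{\nu_{k,0}}$ for every self-conjugate partition $\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of parts of $\lambda$ in the first case, and the set of diagonal hook lengths in the second. The multiples of $p$ in $\Lambda$ are $p$ times the members of the corresponding set for $\lambda^0$. In the first case this is the definition of $\lambda^0$. In the second it holds because $x\mapsto-x$ interchanges the beads and gaps of runner $0$, so that this runner is exactly $pX(\lambda^0)$.

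For $i\not\equiv0\pmod p$, let $n_i$ be the number of members of $\Lambda$ congruent to $i$ modulo $p$. The form $\form{i,-i}$ is hyperbolic. So, by Hensel's lemma, the Witt class of the form given by the members of $\Lambda$ prime to $p$ depends only on the differences $n_i-n_{-i}$.

These differences are the same for $\lambda$ and for its core $\kappa$. In the first case they are visibly unchanged by the removal of a $p$-bar. In the second, $n_i-n_{-i}$ is the number of positive beads minus the number of negative gaps on runner $i$, and this is unchanged when beads slide along the runner. The set attached to $\kappa$ contains no multiple of $p$. Hence $\bar q_\lambda=\bar q_\kappa+p\bar q_{\lambda^0}$, respectively $q_\lambda=q_\kappa+pq_{\lambda^0}$. The lemma follows by induction on $|\lambda|$.
\end{proof}

Congruences of the following type go back to \cite{Fo} and \cite{Gr}. We prove them in the form that we need.

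\begin{lemma}\label{l:hooks}
Put $\Pi=\prod_{k\geq0}h(T_k(\lambda))$. For an ordinary partition $\lambda$ we have $h(\lambda)_{p'}\equiv\pm\Pi\pmod p$. In the spin setting we have
$$\bar h(\lambda)_{p'}\equiv\pm2^{-(\ell(\lambda)-\ell^\circ)/2}\,\Pi\pmod p,\qquad\text{where }\ell^\circ=\sum_{k\geq0}\ell(\nu_{k,0}).$$
\end{lemma}

\begin{proof}
For an integer $x$, let $\{x\}=x$ if $p\nmid x$, and $\{x\}=1$ otherwise. Put $f(x)=\{1\}\{2\}\cdots\{x\}$. By Wilson's theorem, $f(x+p)\equiv-f(x)\pmod p$.

If $x_1>\dots>x_l\geq0$ is a set of $\beta$-numbers for $\lambda$, then the product of the hook lengths prime to $p$ is $\prod_if(x_i)/\prod_{i<j}\{x_i-x_j\}$. Modulo $p$ and up to sign, this depends only on the multiset of residues of the $x_i$. So it is congruent to $\pm h(\kappa)$, where $\kappa$ is the core.

For strict $\lambda$, the product of the bar lengths prime to $p$ is
$$\prod_if(\lambda_i)\prod_{i<j}\frac{\{\lambda_i+\lambda_j\}}{\{\lambda_i-\lambda_j\}}.$$
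Modulo $p$ and up to sign, it does not change when $p$ is subtracted from a part or when a zero part is dropped. Suppose that two parts $s$ and $p-s$ are deleted. The factors that involve these two parts and a given third part cancel up to sign. The other factors that disappear have product
$$\pm\frac{s!\,(p-s)!}{p-2s}\equiv\pm\frac12\pmod p.$$
Such a deletion occurs $u=(\ell(\lambda)-\ell(\kappa)-\ell(\lambda^0))/2$ times on the way to the bar core $\kappa$. So the product of the bar lengths prime to $p$ is congruent to $\pm2^{-u}\bar h(\kappa)$.

The remaining hook lengths and bar lengths are $p$ times those of the members of the quotient. Both statements now follow by induction.
\end{proof}

\subsection{The proof of Theorem B}

We prove Theorem B together with a congruence between dimensions.

\begin{thm}\label{t:spin}
Let $B$ be a spin block of positive defect with Brauer correspondent $b$, and keep the notation of Theorem \ref{t:blocks}. The components of $\TC(\fS_n)$ and $\TC(N)$ that afford the height zero characters of $B$ and $b$ are central. There is a bijection $A\mapsto A^*$ between them such that
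$$[A]=[A^*]\qquad\text{and}\qquad(\dim A)_{p'}\equiv|\fS_n:N|_{p'}^2\,(\dim A^*)_{p'}\pmod p.$$
\end{thm}

\begin{proof}
Both $\fS_n$ and $N$ act on $n$ points. So by \eqref{e:sergeev} we may work with $Y(\fS_n)$ and $Y(N)$ instead. The relevant components of $Y(\fS_n)$ are the algebras $Y^\lambda(\gamma)$, where $\lambda$ has bar core $\kappa$ and $|T_k(\lambda)|=a_k$ for all $k$.

The algebra $Y(N)$ is the graded tensor product of $Y(\fS_{a_0})$ and the algebras $Y(N_k)\wr\fS_{a_k}$. Moreover, $D'=\prod_k(P_k')^{a_k}$. By Theorem \ref{t:blocks}(iii) and the remarks after \eqref{e:sergeev}, the direct factor of $Y(N)$ belonging to the height zero characters of $b$ is
$$Y^\kappa(\gamma)\hot(S^{(1)}\wr\fS_{a_1})\hot(S^{(2)}\wr\fS_{a_2})\hot\cdots.$$
By Proposition \ref{p:spinwreath}, its components are the central algebras
$$Z^\lambda=Y^\kappa(\gamma)\hot S^{(1)}(T_1(\lambda))\hot S^{(2)}(T_2(\lambda))\hot\cdots,$$
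one for each $\lambda$ as above. Theorem \ref{t:turull}, Proposition \ref{p:spinwreath} and Lemma \ref{l:witt} give
$$[Z^\lambda]=\sum_{k\geq0}[\gamma p^k\bar q_{\nu_{k,0}}]=[\gamma\bar q_\lambda]=[Y^\lambda(\gamma)].$$
Finally, $|N|_{p'}\equiv\pm(a_0!)_{p'}\prod_{k\geq1}a_k!\pmod p$. So Proposition \ref{p:spinwreath} and Lemma \ref{l:hooks} give, modulo $p$,
$$(\dim Z^\lambda)_{p'}\equiv2^{2n-\ell^\circ}\big(|N|_{p'}/\Pi\big)^2,\qquad
(\dim Y^\lambda(\gamma))_{p'}\equiv2^{2n-\ell^\circ}\big((n!)_{p'}/\Pi\big)^2.$$
Thus $Y^\lambda(\gamma)\mapsto Z^\lambda$ has the required properties.
\end{proof}

\section{The remaining blocks}

For $\fA_n$, the statements about Galois automorphisms in this section overlap with \cite{BN1}. We give proofs because all the conditions of Theorem A must hold for one bijection.

\subsection{Blocks of $\fS_n$ at odd primes}

\begin{proposition}\label{p:ord}
Let $p$ be odd, let $w\geq1$, and let $D$ and $N$ be as in Theorem \ref{t:blocks}. For $\chi=\chi^\lambda\in\Irr_0(\fS_n|D)$, where $\lambda$ has $p$-core $\kappa$, put
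$$\chi^*=\chi^\kappa\otimes\theta_1(T_1(\lambda))\otimes\theta_2(T_2(\lambda))\otimes\cdots.$$
Then $\chi\mapsto\chi^*$ is a bijection onto $\Irr_0(N|D)$. It commutes with multiplication by $\sgn$ and satisfies {\rm(i)--(iv)} of Theorem A. The components of $F\fS_n$ and $FN$ that afford $\chi$ and $\chi^*$ have the same class in $\BW(F)$.
\end{proposition}

\begin{proof}
Bijectivity and (i) follow from Theorem \ref{t:blocks}. All the characters involved are realised over $F$, so (ii) and (iii) hold. Proposition \ref{p:ordwreath} gives the compatibility with $\sgn$, and together with Lemma \ref{l:hooks} it gives (iv).

By the remarks after Lemma \ref{l:dictionary}, it remains to show that $d(\chi^*)=d(\lambda)$ when $\lambda=\lambda'$. Put $m_k=|\nu_{k,0}|$ and $l_k=\dim q_{\nu_{k,0}}$, so that $l_k\equiv m_k\equiv a_k\pmod2$. For a form $q$ with $\dim q\equiv n\pmod2$, the square class of $(-1)^{(n-\dim q)/2}\det q$ depends only on the Witt class of $q$. So \eqref{e:frob} and Lemma \ref{l:witt} give, modulo squares in $F^\times$,
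\begin{align*}
d(\lambda)&=\prod_{k\geq0}(-1)^{(a_kp^k-l_k)/2}\,p^{kl_k}\det q_{\nu_{k,0}}\\
&=\prod_{k\geq0}(-1)^{(a_kp^k-m_k)/2}\,p^{km_k}\,d(\nu_{k,0}).
\end{align*}
The factor for $k=0$ is $d(\kappa)$. The other factors are the squares found in Proposition \ref{p:ordwreath}. A tensor product of associators is an associator, so this product is $d(\chi^*)$.
\end{proof}

\subsection{The prime $2$}

\begin{proposition}\label{p:two}
Theorem A holds for $p=2$.
\end{proposition}

\begin{proof}
Condition (iv) is automatic. If $D$ is central we take the identity map. So let $B$ be a block of $\fS_n$ with $2$-core $\kappa$ and weight $w\geq1$. Its defect group is $P\in\Syl_2(\fS_{2w})$. Put $m=|\kappa|$.

The $k$-th layer of a $2$-core tower has $2^k$ entries, and conjugation reverses their order. Let $b_k$ be the size of this layer, and let $s(w)$ be the sum of the binary digits of $w$. Then $\chi^\lambda\in\Irr(B)$ has height $\sum_{k\geq1}b_k-s(w)$ (see \cite{Ol1,Ol2}). In particular, $B$ has $|P:P'|$ characters of height zero.

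\smallskip
(a) Let $G=\fS_n$. Then $\NB_G(P)=P\times\fS_m$, and the height zero characters of the Brauer correspondent are the characters $\psi\otimes\chi^\kappa$ with $\psi$ linear. All irreducible representations of $P$ and of symmetric groups are rational, so any bijection will do.

\smallskip
(b) Let $G=\fA_n$. The block $B$ covers a unique block $B_0$ of $\fA_n$, with defect group $D=P\cap\fA_n$. We may therefore assume that $w\geq2$. Then $\NB_{\fS_n}(D)=M\times\fS_m$, where $M=\fS_4$ if $w=2$, and $M=P$ if $w\geq3$. The characters $\psi\otimes\chi^\kappa$, for $\psi\in\Irr(M)$, form a block of this group which induces to $B$. By the Harris--Kn\"orr theorem \cite{HK}, the block of $\NB_{\fA_n}(D)$ that it covers is the Brauer correspondent $b_0$ of $B_0$.

The height zero characters of $B_0$ and of $b_0$ are of two kinds. Those of the first kind are the restrictions of characters of height zero. There are $|P:P'|/2$ of them on each side, all afforded by rational representations. Those of the second kind are the constituents of the restrictions of self-associate characters of height one. By Lemma \ref{l:dictionary}, it suffices to match these self-associate characters so that the invariant $d$ is preserved.

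Let $\chi^\lambda\in\Irr(B)$ be self-associate of height one. For $k\geq1$ the numbers $b_k$ are even, and $w=\sum_{k\geq1}(b_k/2)2^k$. Hence $s(w)\leq(s(w)+1)/2$. This forces $w=2^k$ and $b_k=2$ for some $k$, and then there are $w/2$ such partitions. Each has a $w$-hook, say with gap $x$ and bead $x+2w$. Its mirror image is a different hook, because $w$ is even, and removing both leaves $\kappa$. So the sets of diagonal hook lengths of $\lambda$ and $\kappa$ have symmetric difference $\{|x|,|x+2w|\}$. By \eqref{e:frob}, a diagonal hook length $h$ contributes to $d$ whichever of $\pm h$ is congruent to $1$ modulo $4$. Thus $d(\lambda)/d(\kappa)$ lies in the square class of
$$x(x+2w)\equiv1+2w\pmod8.$$
In $\QQ_2$ this is the class of $-3$ if $w=2$, and the trivial class if $w\geq4$.

On the local side we need the self-associate $\psi\in\Irr(M)$ with $\psi(1)_2=2$. For $w=2$ there is one, and it has $d(\psi)=-3$. Let $w\geq3$. The group $P$ is a direct product with one factor for each nonzero binary digit of $2w$. A self-associate character is nonlinear on each of these factors. So $\psi$ exists only if $w=2^k$, in which case $P=Q\wr\fS_2$ with $Q\in\Syl_2(\fS_w)$. Then $\psi$ is induced from $\xi\otimes\xi\sgn$, where $\xi$ is one of the $w$ linear characters of $Q$. This gives $w/2$ characters, and Lemma \ref{l:associator} shows that $d(\psi)=(-1)^w=1$. Since $d(\psi\otimes\chi^\kappa)=d(\psi)d(\kappa)$, the two sides agree.

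\smallskip
(c) Let $G=\tS_n$ or $\tA_n$. The blocks of $G$ correspond to those of $G/\form z$, compatibly with Brauer's correspondence, and the defect groups are the full preimages. Suppose that $w\geq2$. Then $D$ contains a quaternion group with centre $\form z$, so $z\in D'$. A lattice affording a height zero character has vertex $D$ and a source of odd rank. Taking determinants on this source shows that $z$ acts trivially. This applies to $G$ and to $\NB_G(D)$, so the result follows from (a) and (b).

If $w=1$ and $G=\tA_n$, then $D=\form z$ is central. Finally let $w=1$ and $G=\tS_n$. Then $|D|=4$. So the block and its Brauer correspondent have at most four irreducible characters each, all of height zero. Two characters on each side are matched in (a).

Write $\kappa=(j,j-1,\dots,1)$, and let $\mu=(2j-1,2j-5,\dots)$. By \cite{BO}, the spin characters labelled by $\lambda$ lie in the $2$-block of the partition obtained by splitting each part $l$ of $\lambda$ into $\lceil l/2\rceil$ and $\lfloor l/2\rfloor$. This sends $\mu$ to $\kappa$, and $\mu\cup(2)$ to $\kappa\cup(1,1)$. So the other two characters of our block are the pair labelled by $\mu\cup(2)$. The other two characters of its Brauer correspondent belong to the component $Y^{(2)}(\gamma)\hot Y^\mu(\gamma)$ of $Y(\fS_2\times\fS_m)$. By Theorem \ref{t:turull}, this component has the same class as $Y^{\mu\cup(2)}(\gamma)$. Lemma \ref{l:dictionary} completes the proof.
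\end{proof}

\section{Proofs of Theorems A and C and Corollary D}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{p:two} we may assume that $p$ is odd. We may also assume that $D\neq1$ and, by Brauer's first main theorem, that $D$ is a defect group. Let $G=\tS_n$ and $X=\tA_n$, and put $H=\NB_G(D)=\widetilde N$ and $M=\NB_X(D)$. Then $|H:M|=2$. The blocks of $\fS_n$ and $\fA_n$ are among those of $G$ and $X$, so it suffices to treat $G$ and $X$.

Theorem \ref{t:spin} and Proposition \ref{p:ord} match the components of $FG$ that afford $\Irr_0(G|D)$ with the components of $FH$ that afford $\Irr_0(H|D)$. Corresponding components $A$ and $A^*$ have the same class, and they satisfy
$$(\dim A)_{p'}\equiv|G:H|_{p'}^2\,(\dim A^*)_{p'}\pmod p.$$
For the spin characters of $G$ we use the bijections $\Irr(A)\to\Irr(A^*)$ of Lemma \ref{l:dictionary}. For the others we use Proposition \ref{p:ord}. Then (i)--(iii) hold, and (iv) follows by taking square roots modulo $p$.

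Now let $B$ be a block of $G$ with defect group $D$, and let $b$ be its Brauer correspondent. Both contain a height zero character that is not self-associate. To see this, choose $k\geq1$ with $a_k>0$. For a block of $\fS_n$, take $\nu_{k,1}=(a_k)$. For a spin block, the choices $\nu_{k,0}=\varnothing$ and $\nu_{k,0}=(1)$, with the other layers fixed, give components of opposite types. Such a character restricts irreducibly. Hence $B$ covers a unique block $B_0$ of $X$, and $b$ covers a unique block $b_0$ of $M$.

Since $p$ is odd, $B_0$ and $b_0$ have defect group $D$. They are Brauer correspondents by \cite{HK}, and every block of $X$ with defect group $D$ arises in this way. Their height zero characters are the constituents of the restrictions of those of $B$ and $b$. So the union of the bijections $\Irr(A_0)\to\Irr(A_0^*)$ of Lemma \ref{l:dictionary} is a bijection $\Irr_0(X|D)\to\Irr_0(M|D)$. It satisfies (i)--(iv), because $|X:M|=|G:H|$.
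\end{proof}

For odd $p$, the construction has the following further properties. The bijection for $G$ commutes with multiplication by $\sgn$. The bijection for $X$ is $H$-equivariant. Both preserve the scalar by which $z$ acts. Finally, if $\chi$ lies over $\theta$, then $\chi^*$ lies over $\theta^*$.

We now recall the condition in Theorem C. Let $X\unlhd G$ and $H\leq G$, with $G=XH$ and $\mathbf C_G(X)\leq H$, and put $M=X\cap H$. Let $\theta\in\Irr(X)$ and $\varphi\in\Irr(M)$, and suppose that their $\HC$-orbits are stable under $G$ and $H$, respectively. Following \cite[Definition 1.5]{NSV}, we write $(G,X,\theta)_\HC\geq_c(H,M,\varphi)_\HC$ if the conditions below hold.
\begin{enumerate}[\rm(a)]
\item The stabilisers of $\theta$ and $\varphi$ in $H\times\HC$ are equal.
\item There are projective representations $\mathcal P$ of $G_\theta$ and $\mathcal P'$ of $H_\varphi$ over $\QQ^{\rm ab}$, associated with $\theta$ and $\varphi$. Their factor sets take roots of unity as values and agree on $H_\varphi$. Each element of $\mathbf C_G(X)$ acts by the same scalar in both.
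\item For $g\in(H\times\HC)_\theta$, let $\mu_g$ and $\mu_g'$ be the functions on $G_\theta/X$ and $H_\varphi/M$ such that $\mathcal P^g$ is similar to $\mu_g\mathcal P$ and $(\mathcal P')^g$ is similar to $\mu_g'\mathcal P'$. Then $\mu_g$ and $\mu_g'$ agree on $H_\varphi$.
\end{enumerate}
Let $X$ be the universal cover of a nonabelian simple group, let $D\in\Syl_p(X)$, and put $\Gamma=\Aut(X)_D$. The inductive McKay--Navarro condition \cite[Definition 3.1]{NSV} asks for a $\Gamma$-stable subgroup $M$ with $\NB_X(D)\leq M<X$, and for a $(\Gamma\times\HC)$-equivariant bijection $\theta\mapsto\theta^*$ from $\Irr_{p'}(X)$ to $\Irr_{p'}(M)$, such that
\begin{equation}\label{e:inductive}
(X\rtimes\Gamma_{\theta^\HC},X,\theta)_\HC\geq_c(M\rtimes\Gamma_{\theta^\HC},M,\theta^*)_\HC.
\end{equation}
Here the subscript $\theta^\HC$ denotes the stabiliser of the $\HC$-orbit of $\theta$.

\begin{proof}[Proof of Theorem C]
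Since $n\neq6,7$, the universal cover of $\fA_n$ is $X=\tA_n$, and $G=\tS_n$ induces all automorphisms of $X$. Moreover, $\mathbf C_G(X)=\form z$. Let $D\in\Syl_p(X)$, $H=\NB_G(D)$ and $M=\NB_X(D)$. Then $H$ induces $\Gamma$ on $X$. So the bijection of Theorem A is a $(\Gamma\times\HC)$-equivariant bijection $\Irr_{p'}(X)\to\Irr_{p'}(M)$.

By \cite[Theorem 2.9]{NSV}, the relation $\geq_c$ depends only on the groups of automorphisms induced on $X$. Hence \eqref{e:inductive} will follow from
$$(G_{\theta^\HC},X,\theta)_\HC\geq_c(H_{\theta^\HC},M,\theta^*)_\HC.$$
Condition (a) holds by equivariance.

Suppose that $G_\theta=X$. Let $\mathcal P$ and $\mathcal P'$ be representations over $\QQ^{\rm ab}$ affording $\theta$ and $\theta^*$. The factor sets and the functions in (c) are trivial, and $z$ acts by the same scalar in both. So (b) and (c) hold.

Suppose that $G_\theta=G$, and let $\chi\in\Irr(G)$ extend $\theta$. Then $\chi^*$ lies over the $H$-invariant character $\theta^*$, and so extends it. Let $\mathcal P$ and $\mathcal P'$ be representations over $\QQ^{\rm ab}$ affording $\chi$ and $\chi^*$. Then (b) holds as before. For $g=(h,\sigma)\in(H\times\HC)_\theta$, the function $\mu_g$ is the character in $\{1,\sgn\}$ with $\chi^\sigma=\mu_g\chi$. The bijection for $G$ commutes with $\sigma$ and with $\sgn$, so $(\chi^*)^\sigma=\mu_g\chi^*$. This proves (c).
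\end{proof}

Corollary D follows from parts (i) and (ii) of Theorem A.

\end{document}
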